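\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{K-theory of the liberated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L80, 19K35, 46L85, 46L67}
\keywords{Noncommutative sphere, K-theory, Matrix model, Half-liberation}

\begin{abstract}
We compute the K-theory of the free and half-liberated spheres, in all dimensions. For $N\geq2$ the free real sphere $S^{N-1}_{\mathbb R,+}$, which is also Cuntz's noncommutative sphere, and the free complex sphere $S^{N-1}_{\mathbb C,+}$ are $KK$-equivalent to a point, and so are their reduced versions. The half-liberated spheres behave in the opposite way: their $K_0$-groups have ranks which tend to infinity with $N$, and can have torsion. For the higher half-liberations the rank is a number of necklaces. The proofs combine antidiagonal and cyclic matrix models with decompositions into amalgamated free products.
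\end{abstract}

\maketitle

\section*{Introduction}

The equation of the unit sphere still makes sense when the coordinates do not commute. One obtains in this way two universal unital $C^*$-algebras, which are thought of as algebras of functions on a free real sphere and on a free complex sphere:
\begin{eqnarray*}
C(S^{N-1}_{\mathbb R,+})&=&C^*\Big(x_1,\ldots,x_N\Big|x_i=x_i^*,\ \sum_ix_i^2=1\Big)\\
C(S^{N-1}_{\mathbb C,+})&=&C^*\Big(z_1,\ldots,z_N\Big|\sum_iz_iz_i^*=\sum_iz_i^*z_i=1\Big)
\end{eqnarray*}

The first algebra appears in Cuntz's work on noncommutative simplicial complexes \cite{cu3}. Both spheres were later studied by Banica and Goswami \cite{bgo} and by Banica \cite{ba3}, as homogeneous spaces over Wang's quantum groups $O_N^+,U_N^+$ from \cite{wan}. Between the classical spheres and the free ones lie the half-liberated spheres, defined by relations such as $abc=cba$. See \cite{ba3}, \cite{bbi}, \cite{bgo}, \cite{bic}.

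A basic problem is to decide how much of the topology of the sphere survives these operations, that is, to compute the K-theory. For the quantum groups $O_N^+,U_N^+$ this was done by Voigt \cite{voi} and by Vergnioux and Voigt \cite{vvo}. For the spheres, as far as we know, the answer was available only for the circle $S^1_{\mathbb R,+}$, whose algebra is subhomogeneous, cf.\ \cite{cu3}.

We solve this problem here. Our main result is that for any $N\geq2$ the unit maps
$$\mathbb C\to C(S^{N-1}_{\mathbb R,+}),\qquad\mathbb C\to C(S^{N-1}_{\mathbb C,+})$$
are $KK$-equivalences, and that the same holds for the reduced versions of these algebras.

One might expect the half-liberated spheres to have a K-theory which is intermediate between that of a sphere and that of a point. This is not the case. With notation recalled in Section 1, we obtain the following groups, for $N\geq2$:
$$\renewcommand{\arraystretch}{1.35}
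\begin{array}{l|c|c}
\text{sphere}&K_0&K_1\\ \hline
S^{N-1}_{\mathbb R,+},\ S^{N-1}_{\mathbb C,+}&\mathbb Z&0\\
S^{N-1}_{\mathbb R,*},\ N\text{ even}&\mathbb Z^{N/2}&0\\
S^{N-1}_{\mathbb R,*},\ N\text{ odd}&\mathbb Z^{(N+3)/2}&0\\
S^{N-1}_{\mathbb C,*}&\mathbb Z^{N-1}&0\\
S^{N-1}_{\mathbb C,\infty}&\mathbb Z^{N^2-N}&0\\
S^{N-1}_{\mathbb C,**}&\mathbb Z^{\lceil N/2\rceil}&\mathbb Z^{\lceil N/2\rceil}\\
S^{N-1}_{\mathbb C,k}&\mathbb Z^{\nu(N,k)}\oplus T_{N,k}&\mathbb Z^{\nu(N,k)}
\end{array}$$

In the last line $\nu(N,k)$ is the number of necklaces with $k$ beads, taken from $\{0,\ldots,N-1\}$, whose sum is $\lfloor k(N-1)/2\rfloor$. The finite group $T_{N,k}$ is the torsion in the cokernel of an explicit integer matrix. We show that it can be nonzero, and we bound the primes dividing its order, but we have no closed formula for it when $k\geq3$.

The general method is to place the coordinates off the diagonal of a matrix. For the half-liberated spheres, the diagonal part then consists of functions on a product of complex projective spaces, and the coordinates are sections of a line bundle. We use here the $2\times2$ models of Bichon and Dubois-Violette \cite{bic}, \cite{bdu}, and the cyclic $k\times k$ models of Banica and Bichon \cite{bbi}. In the free case we attach the coordinates one at a time to a contractible algebra, by amalgamation. Matrix models, which no longer need to be faithful, provide the conditional expectations required by a theorem of Fima and Germain \cite{fge}.

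Section 1 contains the definitions. Sections 2-3 deal with the free spheres, and Section 4 with their reduced versions. In Sections 5-6 we treat the half-liberated complex spheres, and in Section 7 the half-liberated real sphere.

\section{Noncommutative spheres}

All our $C^*$-algebras are separable and unital, the morphisms are unital, and the tensor products are minimal. We assume $N\geq2$, unless otherwise stated. Besides the two free spheres, we will be interested in the following ones, from \cite{ba3}, \cite{bbi}, \cite{bgo}.

\begin{definition}\label{def:spheres}
The half-liberated spheres are given by
\begin{eqnarray*}
C(S^{N-1}_{\mathbb R,*})&=&C(S^{N-1}_{\mathbb R,+})\Big/\Big<x_ax_bx_c=x_cx_bx_a\Big>\\
C(S^{N-1}_{\mathbb C,*})&=&C(S^{N-1}_{\mathbb C,+})\Big/\Big<z_az_b^*z_c=z_cz_b^*z_a\Big>\\
C(S^{N-1}_{\mathbb C,\infty})&=&C(S^{N-1}_{\mathbb C,*})\Big/\Big<[z_az_b^*,z_c^*z_d]=0\Big>\\
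C(S^{N-1}_{\mathbb C,k})&=&C(S^{N-1}_{\mathbb C,+})\Big/\Big<[v,w]=[v,w^*]=0\Big>
\end{eqnarray*}
where $k\geq1$, and $v,w$ range over the products of $k$ variables among $z_1,\ldots,z_N$.
\end{definition}

This presentation of $S^{N-1}_{\mathbb C,\infty}$ agrees with the original one, by \cite[Proposition 3.2]{bbi}. The sphere $S^{N-1}_{\mathbb C,1}$ is the usual sphere $S^{N-1}_{\mathbb C}\subset\mathbb C^N$. By \cite[Proposition 3.4]{bbi}, the sphere $S^{N-1}_{\mathbb C,2}$ is the sphere $S^{N-1}_{\mathbb C,**}$, defined by $abc=cba$ for all $a,b,c\in\{z_i,z_i^*\}$.

Let $P=S^{N-1}_{\mathbb C}/\mathbb T$ be the complex projective space, identified with the set of rank one projections $(z_i\bar z_j)\in M_N(\mathbb C)$. We write $t$ for the K-theory class of this tautological projection, and we set:
$$R=\mathbb Z[t]/(t-1)^N$$

It is well known that $K^0(P^k)=R^{\otimes k}$ and $K^1(P^k)=0$, for any $k\geq1$.

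We will need two exact sequences. The first one concerns the full amalgamated free products. It goes back to Cuntz \cite{cu1}, and in the following form it is due to Fima and Germain \cite{fge}. The expectations are not required to be faithful, in any sense.

\begin{theorem}\label{thm:fg}
Let $B\subset A_1$ and $B\subset A_2$ be inclusions admitting conditional expectations, and set $A=A_1*_BA_2$. For any separable $C^*$-algebra $D$ there is a six-term exact sequence
$$\ldots\to KK_*(D,B)\to KK_*(D,A_1)\oplus KK_*(D,A_2)\to KK_*(D,A)\to\ldots$$
where the first map comes from the two inclusions of $B$, with opposite signs, and the second map from the inclusions into $A$.
\end{theorem}

In order to check the assumptions, it is enough to exhibit, for each of the two morphisms $\iota:B\to A_j$, a unital completely positive map $E$ with $E\iota=id$. Indeed, $\iota$ is then injective, and $\iota E$ is a conditional expectation. We will say that such a morphism $\iota$ is \emph{expected}.

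\begin{corollary}\label{cor:glue}
If $B\to A_1$ and $B\to A_2$ are expected, and $B\to A_2$ is a $KK$-equivalence, then $A_1\to A_1*_BA_2$ is a $KK$-equivalence.
\end{corollary}

\begin{proof}
The first map in Theorem \ref{thm:fg} is injective, and its image is a complement of $KK_*(D,A_1)$. Thus $KK_*(D,A_1)\to KK_*(D,A)$ is bijective for any $D$, and the Yoneda lemma applies.
\end{proof}

The second sequence concerns the quotients $A$ of $C(S^{N-1}_{\mathbb C,+})$ on which the gauge action $z_i\to wz_i$, with $w\in\mathbb T$, is well defined. We denote by $A_m$, with $m\in\mathbb Z$, the spectral subspaces of this action.

\begin{theorem}\label{thm:pim}
For such an algebra $A$ there is a six-term exact sequence
$$\ldots\to K_*(A_0)\xrightarrow{1-\Theta}K_*(A_0)\to K_*(A)\to\ldots$$
where $\Theta$ is induced by the non-unital morphism $A_0\to M_N(A_0)$ given by $a\to(z_iaz_j^*)_{ij}$.
\end{theorem}

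\begin{proof}
The sphere relations show that the action is saturated, so $A_{-1}$ is an imprimitivity bimodule over $A_0$, and $A$ is the crossed product of $A_0$ by this bimodule \cite{aee}. We therefore have Pimsner's exact sequence \cite{pim}, with $\Theta$ induced by $A_{-1}$. Now $\xi\to(z_i\xi)_i$ embeds $A_{-1}$ isometrically into $A_0^N$, with image the range of the projection $(z_iz_j^*)$, and under this embedding the left action of $a\in A_0$ is given by the matrix $(z_iaz_j^*)$.
\end{proof}

\section{The free real sphere}

The squares $x_i^2$ of the coordinates form a partition of unity. Our starting point will be the algebra generated by a universal such partition.

\begin{definition}
The free simplex is the following universal algebra:
$$\Delta_N=C^*\Big(h_1,\ldots,h_N\Big|h_i\geq0,\ \sum_ih_i=1\Big)$$
\end{definition}

The formula $h_i\to(1-s)h_i+s/N$, with $s\in[0,1]$, connects the identity of $\Delta_N$ to a character. Thus $\mathbb C\to\Delta_N$ is a homotopy equivalence.

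The sphere is obtained from the simplex by adjoining a self-adjoint square root of each $h_i$. Among commutative algebras this operation creates the homology of the sphere. In the free setting it has no effect on K-theory:

\begin{theorem}\label{thm:real}
The unit map $\mathbb C\to C(S^{N-1}_{\mathbb R,+})$ is a $KK$-equivalence.
\end{theorem}

\begin{proof}
For $0\leq i\leq N$, let $B_i$ be the universal algebra generated by self-adjoint elements $x_1,\ldots,x_i$ and by positive elements $h_{i+1},\ldots,h_N$, subject to:
$$x_1^2+\ldots+x_i^2+h_{i+1}+\ldots+h_N=1$$

We have $B_0=\Delta_N$ and $B_N=C(S^{N-1}_{\mathbb R,+})$. Denote by $h$ and $x$ the coordinates of $[0,1]$ and $[-1,1]$. By comparing the universal properties we obtain
$$B_i=B_{i-1}*_{C[0,1]}C[-1,1]$$
where $h$ is sent to $h_i$ on the left, and to $x^2$ on the right.

The morphism on the right is expected, by taking the even part of a function. It is also a homotopy equivalence, both intervals being contractible.

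For the morphism on the left, set $g=(1-h)/(N-1)$. There is a morphism $B_{i-1}\to C[0,1]$ given by:
$$x_j\to\sqrt g\quad(j<i),\qquad h_i\to h,\qquad h_j\to g\quad(j>i)$$

This is a left inverse for $h\to h_i$, which is therefore expected. By Corollary \ref{cor:glue} each map $B_{i-1}\to B_i$ is a $KK$-equivalence, and the result follows.
\end{proof}

The assumption $N\geq2$ was used in the definition of $g$, and cannot be dropped, since $C(S^0_{\mathbb R,+})=\mathbb C^2$.

\section{Linking algebras}

In the complex case we have two partitions of unity, $\{z_iz_i^*\}$ and $\{z_i^*z_i\}$. In order to keep them apart we use the following matrices, where $E_{ab}$ are the standard matrix units:
$$z_iE_{12}=\begin{pmatrix}0&z_i\\0&0\end{pmatrix}$$

The relations satisfied by these matrices lead to the following notion.

\begin{definition}\label{def:link}
The linking algebra $L_+$ is the universal algebra generated by projections $p,q$ with $p+q=1$, and by elements $y_i=py_iq$, with $i=1,\ldots,N$, subject to:
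$$\sum_iy_iy_i^*=p,\qquad\sum_iy_i^*y_i=q$$
Its quotient by the relations $y_ay_b^*y_c=y_cy_b^*y_a$ is denoted $L_*$.
\end{definition}

The projections $p,q$ define morphisms from $\mathbb C^2$ to $L_+$ and $L_*$. These are expected: one composes the representation $p\to E_{11}$, $y_i\to\delta_{i1}E_{12}$ with the projection onto the diagonal.

The spheres can be recovered from their linking algebras, by a device which is standard for the noncommutative unitary groups and for the HNN extensions \cite{bro}, \cite{ued}.

\begin{proposition}\label{prop:double}
With $\mathbb C^2$ embedded diagonally into $M_2(\mathbb C)$, we have isomorphisms
$$L_+*_{\mathbb C^2}M_2(\mathbb C)\simeq M_2(C(S^{N-1}_{\mathbb C,+})),\qquad L_**_{\mathbb C^2}M_2(\mathbb C)\simeq M_2(C(S^{N-1}_{\mathbb C,*}))$$
which are the identity on $M_2(\mathbb C)$, and map $y_i\to z_iE_{12}$.
\end{proposition}

\begin{proof}
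An algebra with a given unital copy of $M_2(\mathbb C)$ is of the form $M_2(D)$. A morphism $L_+\to M_2(D)$ with $p\to E_{11}$ must map $y_i\to d_iE_{12}$, for some $d_i\in D$. The relations of $L_+$, or of $L_*$, hold for these matrices precisely when the elements $d_i$ satisfy the relations of $S^{N-1}_{\mathbb C,+}$, or of $S^{N-1}_{\mathbb C,*}$. Thus in each case the two algebras have the same universal property.
\end{proof}

We can now run the argument of Section 2, with $2\times2$ matrices in place of scalars.

\begin{proposition}\label{prop:linkfree}
The morphism $\mathbb C^2\to L_+$ is a $KK$-equivalence.
\end{proposition}

\begin{proof}
All the algebras in this proof are generated over $\mathbb C^2=\mathbb Cp\oplus\mathbb Cq$. Consider the following two universal algebras:
$$C=C^*\Big(a,b\Big|0\leq a\leq p,\ 0\leq b\leq q\Big),\qquad T=C^*\Big(y\Big|y=pyq,\ \|y\|\leq1\Big)$$

The first one is the diagonal of $M_2(C[0,1])$, with $a=hE_{11}$ and $b=hE_{22}$. Let $E:M_2(C[0,1])\to C$ be the projection onto this diagonal.

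We map $C\to T$ by $a\to yy^*$ and $b\to y^*y$. This is a $KK$-equivalence, because multiplying the generators $a,b,y$ by $s\in[0,1]$ deforms both algebras onto $\mathbb C^2$. It is also expected, a left inverse being the composition of $E$ with the following model:
$$T\to M_2(C[0,1]),\qquad y\to\sqrt h\,E_{12}$$

For $0\leq i\leq N$, let $L_i$ be universally generated by elements $y_j=py_jq$ for $j\leq i$, and by elements $0\leq a_j\leq p$ and $0\leq b_j\leq q$ for $j>i$, subject to:
$$\sum_{j\leq i}y_jy_j^*+\sum_{j>i}a_j=p,\qquad\sum_{j\leq i}y_j^*y_j+\sum_{j>i}b_j=q$$

We have $L_0=\Delta_N\oplus\Delta_N$ and $L_N=L_+$. Moreover $L_i=L_{i-1}*_CT$, where $C\to L_{i-1}$ is given by $a\to a_i$ and $b\to b_i$. With $g=(1-h)/(N-1)$ as before, there is a model $L_{i-1}\to M_2(C[0,1])$ given by:
$$y_j\to\sqrt g\,E_{12}\quad(j<i),\qquad a_i+b_i\to hI_2,\qquad a_j+b_j\to gI_2\quad(j>i)$$

Its composition with $E$ shows that $C\to L_{i-1}$ is expected. By Corollary \ref{cor:glue} each map $L_{i-1}\to L_i$ is a $KK$-equivalence. Since $\mathbb C^2\to L_0$ is a homotopy equivalence, this finishes the proof.
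\end{proof}

\begin{theorem}\label{thm:complex}
The unit map $\mathbb C\to C(S^{N-1}_{\mathbb C,+})$ is a $KK$-equivalence.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:glue} and Proposition \ref{prop:linkfree}, the inclusion of $M_2(\mathbb C)$ into $L_+*_{\mathbb C^2}M_2(\mathbb C)$ is a $KK$-equivalence. By Proposition \ref{prop:double} this inclusion is the unit map, tensored with $M_2(\mathbb C)$.
\end{proof}

In particular, no nonzero multiple of the Bott class of a classical sphere extends to the corresponding free sphere. Also, the odd K-homology of a free sphere vanishes, and its even K-homology is generated by the evaluation at a classical point.

\section{Reduced versions}

We discuss now the free spheres as homogeneous spaces. In this section $A$ is one of the algebras $C(S^{N-1}_{\mathbb R,+})$, $C(S^{N-1}_{\mathbb C,+})$, with coordinates denoted $z_i$, and $G$ is respectively $O_N^+$, $U_N^+$. Recall from \cite{wan} that $C(U_N^+)$ is universally generated by the entries of a matrix $u$ such that $u$ and $u^t$ are unitary, and that $C(O_N^+)$ is its quotient by the relations $u_{ij}=u_{ij}^*$.

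Let $\varepsilon$ be the counit of $C(G)$, let $\int_G$ be the Haar state, and let $\lambda:C(G)\to C_{red}(G)$ be the GNS representation of this state. The Haar state is faithful on $C_{red}(G)$. We have a coaction $\alpha:A\to A\otimes C(G)$ and a morphism $\rho:A\to C_{red}(G)$, given by:
$$\alpha(z_i)=\sum_jz_j\otimes u_{ji},\qquad\rho(z_i)=\lambda(u_{1i})$$

\begin{definition}
The reduced version of $A$ is the algebra $A_{red}=\rho(A)$.
\end{definition}

Equivalently, $A_{red}$ is the GNS algebra of the uniform measure $\tau=\int_G\circ\rho$. The formula at the beginning of the next proof is the ergodicity property from \cite{ba3}, \cite{bgo}.

\begin{lemma}\label{lem:fell}
There are morphisms $\alpha':A_{red}\to A\otimes C_{red}(G)$ and $\alpha'':A_{red}\to A_{red}\otimes C(G)$ such that $\alpha'\rho=(id\otimes\lambda)\alpha$ and $\alpha''\rho=(\rho\otimes id)\alpha$.
\end{lemma}

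\begin{proof}
We first check that $(id\otimes\int_G)\alpha(a)=\tau(a)1$. When $a$ is a monomial, the left side is the contraction of a tensor product of copies of $z,\bar z$ with a $G$-invariant vector. By \cite{ba1}, \cite{ba2} the invariant vectors are spanned by the noncrossing pairings, which in the complex case must join $z$ to $\bar z$. Each such pairing contracts to $1$, by repeated use of the sphere relations. Thus the left side is a scalar, and evaluating at the point $(1,0,\ldots,0)$ shows that this scalar is $\tau(a)$.

On the other hand, the invariance of the Haar state gives $(\tau\otimes id)\alpha(a)=\tau(a)1$.

Assume now $\rho(a)=0$, so that $\tau(a^*a)=0$. The slice maps associated to a faithful state are faithful on minimal tensor products. By applying the two formulas above to $a^*a$ we obtain $(id\otimes\lambda)\alpha(a)=0$ and $(\rho\otimes id)\alpha(a)=0$, as needed.
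\end{proof}

We will use the fact that $\lambda$ is a $KK$-equivalence. This is proved in \cite{voi} for $O_N^+$ with $N\geq3$, and in \cite{vvo} for $U_N^+$, while for $O_2^+$ the map $\lambda$ is an isomorphism \cite{ba2}. The following argument is the usual one for K-amenability \cite{cu2}.

\begin{theorem}
The map $\rho:A\to A_{red}$ is a $KK$-equivalence. Hence so is $\mathbb C\to A_{red}$.
\end{theorem}

\begin{proof}
We write the Kasparov products as compositions. Let $\gamma\in KK(C_{red}(G),\mathbb C)$ be such that $\gamma\lambda=\varepsilon$, and set $\beta=(1\otimes\gamma)\alpha'\in KK(A_{red},A)$. We have:
$$\beta\rho=(1\otimes\gamma\lambda)\alpha=(id\otimes\varepsilon)\alpha=1$$

The morphisms $(\rho\otimes id)\alpha'$ and $(id\otimes\lambda)\alpha''$ agree on the generators, and so:
$$\rho\beta=(1\otimes\gamma)(\rho\otimes id)\alpha'=(1\otimes\gamma\lambda)\alpha''=(id\otimes\varepsilon)\alpha''=1$$

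Thus $\beta$ is an inverse of $\rho$. The last assertion follows from Theorems \ref{thm:real} and \ref{thm:complex}.
\end{proof}

\section{Half-liberated complex spheres}

We turn now to the spheres $S^{N-1}_{\mathbb C,*}$ and $S^{N-1}_{\mathbb C,\infty}$. Their algebras have irreducible representations of every finite dimension \cite{bbi}, and so have no faithful matrix model. However, the linking algebra $L_*$ has one.

\begin{proposition}\label{prop:linkhalf}
The model $L_*\to M_2(C(S^{N-1}_{\mathbb C}))$, given by $p\to E_{11}$ and $y_i\to z_iE_{12}$, is faithful, and identifies both corners $pL_*p$, $qL_*q$ with $C(P)$. We have $K_0(L_*)=R$ and $K_1(L_*)=0$, and the inclusion of the two corners induces the following map:
$$R\oplus R\to R,\qquad(a,b)\to a+tb$$
\end{proposition}

\begin{proof}
The corner $pL_*p$ is generated by the elements $y_ay_b^*$. These commute, by the defining relation and its adjoint:
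$$y_ay_b^*y_cy_d^*=y_cy_b^*y_ay_d^*=y_cy_d^*y_ay_b^*$$

The matrix $(y_iy_j^*)$ is a projection of trace $p$. Thus any character of $pL_*p$ sends this matrix to a point $(z_i\bar z_j)$ of $P$, and factors through the model. It follows that the model is faithful on $pL_*p$. Since $q=\sum_iy_i^*py_i$, the projection $p$ is full, and so the model is faithful on $L_*$. The image of each corner is generated by the functions $z_i\bar z_j$, and equals $C(P)$.

The inclusion of the full corner $pL_*p$ is an isomorphism in K-theory, which we use for identifying $K_*(L_*)$ with $K^*(P)$. If $e$ is a projection over $qL_*q$, the column $(y_ie)_i$ is a partial isometry from $e$ to $(y_iey_j^*)$. This latter projection is $e\otimes(z_i\bar z_j)$, viewed over $pL_*p$, and its class is $t[e]$.
\end{proof}

\begin{theorem}\label{thm:halfcomplex}
The groups $K_1$ of $C(S^{N-1}_{\mathbb C,*})$ and $C(S^{N-1}_{\mathbb C,\infty})$ vanish, and we have:
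\begin{enumerate}
\item $K_0(C(S^{N-1}_{\mathbb C,*}))\simeq\mathbb Z^{N-1}$.

\item $K_0(C(S^{N-1}_{\mathbb C,\infty}))\simeq\mathbb Z^{N^2-N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the basis $1,x,\ldots,x^{N-1}$ of $R$, where $x=t-1$.

(1) By Theorem \ref{thm:fg} and Propositions \ref{prop:double} and \ref{prop:linkhalf}, the groups $K_1$ and $K_0$ are the kernel and the cokernel of the following map:
$$\mathbb Z^2\to R\oplus\mathbb Z,\qquad(a,b)\to(a+tb,-a-b)$$

This map is injective, and its cokernel is $R/\mathbb Zx\simeq\mathbb Z^{N-1}$.

(2) We embed $C(P)\oplus C(P)$ into $L_*$ as the sum of the two corners, and into $M_2(C(P\times P))$ by $(f,g)\to diag(f\otimes1,1\otimes g)$. The first embedding is expected, by projecting onto the corners. The second one is expected too, by projecting onto the diagonal, and then evaluating the unused variable at a point. We claim that:
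$$M_2(C(S^{N-1}_{\mathbb C,\infty}))\simeq L_**_{C(P)\oplus C(P)}M_2(C(P\times P))$$

Indeed, a morphism defined on $M_2(C(P\times P))$ has target of the form $M_2(D)$, and consists of two morphisms $\varphi,\psi:C(P)\to D$ with commuting ranges. A compatible morphism on $L_*$ is given by $y_i\to d_iE_{12}$, where the elements $d_i$ satisfy the relations of $S^{N-1}_{\mathbb C,*}$, and:
$$\varphi(z_i\bar z_j)=d_id_j^*,\qquad\psi(z_i\bar z_j)=d_j^*d_i$$

For any such elements $d_i$ these formulas do define morphisms $\varphi,\psi$, by Proposition \ref{prop:linkhalf}. Their ranges commute precisely when the relations of $S^{N-1}_{\mathbb C,\infty}$ hold, and this proves the claim.

By Theorem \ref{thm:fg}, we are left with computing the kernel and the cokernel of:
$$R\oplus R\to R\oplus R^{\otimes2},\qquad(a,b)\to(a+tb,-a\otimes1-1\otimes b)$$

Eliminating $a$ reduces this to the map $R\to R^{\otimes2}$ given by $b\to tb\otimes1-1\otimes b$. The images of our basis vectors are $x\otimes1$, and $tx^i\otimes1-1\otimes x^i$ for $1\leq i\leq N-1$. They can replace the vectors $x\otimes1$ and $1\otimes x^i$ in the basis $\{x^i\otimes x^j\}$. Thus the map is injective, with free cokernel of rank $N^2-N$.
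\end{proof}

\section{Higher half-liberations}

We fix here $k\geq1$, and we set $A=C(S^{N-1}_{\mathbb C,k})$. Denote by $a_{i,c}$ the coordinates of $(S^{N-1}_{\mathbb C})^k$, where $c\in\mathbb Z_k$ numbers the factors, and let $\sigma$ be the cyclic shift, $\sigma(a_{i,c})=a_{i,c+1}$. We write $v$ for the unitary implementing $\sigma$ in the crossed product by $\mathbb Z_k$. Banica and Bichon proved \cite[Theorem 5.4 and its proof]{bbi} that the following morphism is injective:
$$A\to C((S^{N-1}_{\mathbb C})^k)\rtimes\mathbb Z_k,\qquad z_i\to a_{i,0}v$$

In matrix terms, $z_i$ is represented by the weighted cyclic shift $\sum_ca_{i,c}E_{c,c+1}$. This model reduces our problem to linear algebra:

\begin{proposition}\label{prop:theta}
We have $K_0(A)=Coker(1-\Theta)$ and $K_1(A)=Ker(1-\Theta)$, where $\Theta$ is the following automorphism of $R^{\otimes k}$:
$$\Theta(r_0\otimes\ldots\otimes r_{k-1})=tr_{k-1}\otimes r_0\otimes\ldots\otimes r_{k-2}$$
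\end{proposition}

\begin{proof}
We identify $A$ with its image. A monomial of degree $0$ in the variables $z_i,z_i^*$ describes a closed walk on $\mathbb Z$, starting at $0$. When the powers of $v$ are moved to the right, each step $c\to c+1$ produces a factor $a_{i,c}$, and each step $c+1\to c$ produces a factor $\bar a_{j,c}$. Since each edge is crossed equally often in both directions, we obtain $A_0\subset C(P^k)$.

Conversely, $A_0$ contains $z_iz_j^*=a_{i,0}\bar a_{j,0}$, and is stable under $f\to\sum_iz_ifz_i^*=\sigma(f)$. Thus $A_0=C(P^k)$. Finally, for $f\in A_0$ we have:
$$(z_ifz_j^*)_{ij}=\sigma(f)\cdot(a_{i,0}\bar a_{j,0})_{ij}$$

Hence the map $\Theta$ of Theorem \ref{thm:pim} is the one in the statement. Since $K^1(P^k)=0$, the result follows.
\end{proof}

In order to state the main result of this section, we need the following numbers.

\begin{definition}
We denote by $\nu(N,k)$ the number of orbits of $\mathbb Z_k$, acting by rotation on the set of sequences in $\{0,1,\ldots,N-1\}^k$ whose sum is $\lfloor k(N-1)/2\rfloor$.
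\end{definition}

The middle part of the next proof is the standard $\mathfrak{sl}_2$ argument for the hard Lefschetz property, as used for instance in \cite{pro}.

\begin{theorem}\label{thm:cyclic}
We have
$$K_0(C(S^{N-1}_{\mathbb C,k}))\simeq\mathbb Z^{\nu(N,k)}\oplus T_{N,k},\qquad K_1(C(S^{N-1}_{\mathbb C,k}))\simeq\mathbb Z^{\nu(N,k)}$$
where $T_{N,k}$ is a finite group, whose order has no prime factor greater than $k(N-1)$.
\end{theorem}

\begin{proof}
Set $D=k(N-1)$, and let $F$ be either $\mathbb Q$, or $\mathbb F_\ell$ with $\ell>D$ prime. By Proposition \ref{prop:theta} and the Smith normal form, it is enough to prove that the fixed space of $\Theta$ on $H=R^{\otimes k}\otimes F$ has dimension $\nu(N,k)$.

The integers $1,\ldots,D$, and in particular $k$, are invertible in $F$. By taking the logarithms of the $k$ copies of $t$ we can therefore write:
$$H=F[x_0,\ldots,x_{k-1}]/(x_0^N,\ldots,x_{k-1}^N),\qquad\Theta=e^{x_0}\sigma,\qquad\sigma(x_c)=x_{c+1}$$

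This algebra is graded, with top degree $D$, so the exponentials of linear forms are defined, and obey the usual rule. Set $X=\sum_cx_c$. The coefficients of $x_0-X/k$ have sum zero, so this form equals $y-\sigma(y)$ for some linear form $y$, and we obtain:
$$e^{-y}\Theta e^y=e^{X/k}\sigma$$

The $k$-th power of this operator is $e^X$, and $e^X-1$ is the product of $X$ and of an invertible element. Thus the fixed space of $e^{X/k}\sigma$ is the kernel of the multiplication by $X$, on the algebra of invariants $H^\sigma$.

Let $Y:H\to H$ be the sum of the operators $x_c^i\to i(N-i)x_c^{i-1}$, each acting on one tensor factor. On the component $H_d$ of degree $d$ we have $XY-YX=2d-D$. Assume that $m=D-2d$ is positive, and that $Xf=0$ for some nonzero $f\in H_d$. If $j\leq d$ is maximal with $Y^jf\neq0$, then:
$$0=XY^{j+1}f=-(j+1)(m+j)Y^jf$$

This is impossible, since $1\leq j+1\leq m+j\leq D$. Thus $X:H_d\to H_{d+1}$ is injective for $2d<D$. The multiplication $H_d\times H_{D-d}\to H_D$ is a perfect pairing, for which $X$ is self-adjoint, so this same map is surjective for $2d+1\geq D$.

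Both properties pass to $H^\sigma$, by averaging. With $b_d=\dim H_d^\sigma$, the kernel of $X$ on $H^\sigma$ has therefore the following dimension:
$$\sum_{d\geq\lfloor D/2\rfloor}(b_d-b_{d+1})=b_{\lfloor D/2\rfloor}$$

Since $\sigma$ permutes the monomials by rotating their exponents, this number is $\nu(N,k)$.
\end{proof}

At $k=1$ we recover the groups $\mathbb Z,\mathbb Z$ of the usual odd-dimensional sphere. At $k=2$ there is still no torsion:

\begin{corollary}
Both K-groups of $C(S^{N-1}_{\mathbb C,**})$ are isomorphic to $\mathbb Z^{\lceil N/2\rceil}$.
\end{corollary}

\begin{proof}
We have $\nu(N,2)=\lceil N/2\rceil$, and this gives $K_1$. For $K_0$, observe that $\Theta^2$ is the multiplication by $t\otimes t$. The map $t^a\otimes t^b\to t^{a-b}$ identifies the cokernel of $1-\Theta^2$ with $R$, and $\Theta$ acts there by $t^j\to t^{1-j}$.

Set $w=2-t-t^{-1}$. The ring $\mathbb Z[t,t^{-1}]$ is a free $\mathbb Z[w]$-module with basis $1,t$, and our involution is $\mathbb Z[w]$-linear, and exchanges these two vectors. Its module of coinvariants is therefore $\mathbb Z[w]$, with $1$ and $t$ both sent to $1$.

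The ideal $(1-t)$ is generated over $\mathbb Z[w]$ by $1-t$ and $t^{-1}-1$, which are sent to $0$ and $-w$. Since $(1-t)^2=-tw$, the ideal generated by $(1-t)^N$ is sent onto $w^{\lceil N/2\rceil}\mathbb Z[w]$. Thus $K_0=\mathbb Z[w]/(w^{\lceil N/2\rceil})$.
\end{proof}

Torsion appears at the next step:

\begin{proposition}
We have $K_0(C(S^1_{\mathbb C,3}))\simeq\mathbb Z\oplus\mathbb Z_2$.
\end{proposition}

\begin{proof}
Here $t^2=2t-1$. Writing $[abc]$ for the class of $t^a\otimes t^b\otimes t^c$, with $a,b,c\in\{0,1\}$, the cokernel of $1-\Theta$ is presented by the following relations:
$$[ab0]=[1ab],\qquad[ab1]=2[1ab]-[0ab]$$

The first four relations say that $[000],[100],[110],[111]$ have a common value $\xi$, and that $[010],[101]$ have a common value $\eta$. The relations for $[001]$ and $[111]$ give $[001]=[011]=\xi$, and each of the two remaining ones reads $2\xi=2\eta$.
\end{proof}

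\section{The half-liberated real sphere}

The sphere $S^{N-1}_{\mathbb R,*}$ has no gauge action of $\mathbb T$, and we will use instead the symmetries of its matrix model. Consider the following matrices, with $z\in\mathbb C^N$:
$$X_i(z)=\begin{pmatrix}0&z_i\\\bar z_i&0\end{pmatrix}$$

Let $G\simeq O_2$ be the subgroup of $U_2$ generated by the matrices $diag(\zeta,\bar\zeta)$, with $\zeta\in\mathbb T$, and by the flip $s=E_{12}+E_{21}$. The formula $X_i(g\cdot z)=gX_i(z)g^*$ defines a real linear action of $G$ on $\mathbb C^N$, with $\zeta\cdot z=\zeta^2z$ and $s\cdot z=\bar z$. We denote this real representation by $W_N$, and its unit sphere by $S$.

The following result is a reformulation of Bichon's theorem in \cite{bic}.

\begin{proposition}\label{prop:realmodel}
The model $x_i\to X_i$ is an isomorphism from $C(S^{N-1}_{\mathbb R,*})$ onto the algebra of $G$-equivariant continuous maps $S\to M_2(\mathbb C)$.
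\end{proposition}

\begin{proof}
The even part of $C(S^{N-1}_{\mathbb R,*})$ is generated by the elements $x_ix_j$, which commute, and form a projection of trace $1$. As in Proposition \ref{prop:linkhalf}, the model is faithful on this even part. The model intertwines $x_i\to-x_i$ with the conjugation by $diag(1,-1)$, so its kernel is graded, and hence vanishes.

An equivariant map $f$ is determined by its first row, which satisfies $f_{11}\in C(P)$ and $f_{12}(\zeta z)=\zeta f_{12}(z)$. The products $X_iX_j$ generate all the diagonal equivariant maps, by the Stone-Weierstrass theorem. An antidiagonal one can be written as $f=\sum_i(fX_i)X_i$, with $fX_i$ diagonal, and this gives the surjectivity.
\end{proof}

The central element $-1\in G$ acts trivially on $W_N$. It therefore splits the equivariant K-theory of the invariant subsets of $W_N$, as well as the representation ring $R(G)$, into an even and an odd part. We denote the odd part, where $-1$ acts as $-1$, by an exponent $-$. We refer to \cite{seg} for equivariant K-theory.

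\begin{lemma}\label{lem:odd}
We have $K_*(C(S^{N-1}_{\mathbb R,*}))\simeq K_G^*(S)^-$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:realmodel}, our algebra is the endomorphism algebra of the odd $G$-bundle $V=S\times\mathbb C^2$. Its finitely generated projective modules correspond therefore to the direct summands of the bundles $V^{\oplus n}$. For the statement about $K_0$, it is enough to prove that any odd $G$-bundle $E$ is such a summand.

The stabilizer of a point $z\in S$ is either $\{\pm1\}$, or $\{\pm1,\pm r\}$ with $r$ antidiagonal, of eigenvalues $1,-1$. In both cases it is abelian, and all its odd characters occur in $\mathbb C^2$. Thus, over the orbit of $z$, there is an equivariant surjection from a multiple of $V$ onto $E$. By extending and averaging we obtain an equivariant morphism defined over $S$, which is surjective near this orbit. By compactness we get a surjection $V^{\oplus n}\to E$, and an invariant metric provides a splitting.

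The same argument applies to $S\times\mathbb T$, with trivial action on $\mathbb T$, and is compatible with the restriction to $S\times\{1\}$. This gives the statement about $K_1$.
\end{proof}

\begin{theorem}\label{thm:halfreal}
We have $K_1(C(S^{N-1}_{\mathbb R,*}))=0$, and:
$$K_0(C(S^{N-1}_{\mathbb R,*}))\simeq\begin{cases}\mathbb Z^{N/2}&\text{if $N$ is even}\\\mathbb Z^{(N+3)/2}&\text{if $N$ is odd}\end{cases}$$
\end{theorem}

\begin{proof}
For $j\geq1$, let $V_j$ be the irreducible representation of $G$ having character $\zeta^j+\zeta^{-j}$ on $\mathbb T$. The group $M=R(G)^-$ has basis $V_1,V_3,V_5,\ldots$, so the restriction to $\mathbb T$ is injective on it, and gives:
$$M=(\zeta+\zeta^{-1})\,\mathbb Z[w],\qquad w=2-\zeta^2-\zeta^{-2}$$

For any $N\geq1$, the unit ball of $W_N$ and its boundary produce an exact sequence
$$0\to K^1_G(S)^-\to K^0_G(W_N)^-\xrightarrow{e_N}M\to K^0_G(S)^-\to K^1_G(W_N)^-\to0$$
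in which $e_N$ is the restriction to the origin.

The representation $W_2$ is isomorphic to $W_1\otimes_{\mathbb R}\mathbb C=V_2$, and so has an invariant complex structure. Its Euler class $1-V_2+\Lambda^2V_2$ is even, and acts on $M$ as the multiplication by $w$. By the equivariant Thom isomorphism \cite{ati}, \cite{seg}, we have $K^*_G(W_{N+2})^-\simeq K^*_G(W_N)^-$ for any $N\geq0$, and $e_{N+2}=we_N$ under this identification.

Assume first $N=2m$. Starting from $W_0=\{0\}$, we find that $K^1_G(W_N)^-=0$, and that $e_N$ is injective with image $w^mM$. Thus $K^1_G(S)^-=0$, and $K^0_G(S)^-=M/w^mM\simeq\mathbb Z^m$.

For the odd values of $N$ we start from $W_1$, whose unit sphere is $G/H$, with $H=\{\pm1,\pm s\}$. We have $K^1_G(G/H)=0$ and $K^0_G(G/H)^-=R(H)^-=\mathbb Z^2$. The restriction map $M\to\mathbb Z^2$ sends each basis vector $V_j$ to $(1,1)$. Its kernel, formed by the elements of virtual dimension zero, is $wM$, and its cokernel is $\mathbb Z$. Hence $e_1$ is injective with image $wM$, and $K^1_G(W_1)^-=\mathbb Z$.

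It follows that for $N=2m+1$ the map $e_N$ is injective, with image $w^{m+1}M$. Thus $K^1_G(S)^-=0$, and we have an exact sequence as follows:
$$0\to M/w^{m+1}M\to K^0_G(S)^-\to\mathbb Z\to0$$

This gives $K^0_G(S)^-\simeq\mathbb Z^{m+2}$, and we conclude by Lemma \ref{lem:odd}.
\end{proof}

\begin{remark}
At $N=2$ the element $x_1^2=1-x_2^2$ is central, and so $S^1_{\mathbb R,+}=S^1_{\mathbb R,*}$. Theorems \ref{thm:real} and \ref{thm:halfreal}, whose proofs are independent, both give the groups $\mathbb Z,0$ in this case.
\end{remark}

All the groups computed above are completely explicit, except for the torsion subgroups in Theorem \ref{thm:cyclic}, which are given by the matrix in Proposition \ref{prop:theta}. This leaves us with the following problem:

\begin{question}
Is there a combinatorial formula for the invariant factors of $T_{N,k}$?
\end{question}

\end{document}
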